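\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Indecomposable big divisors and the cone conjecture for Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{con}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We show that the cone conjecture for the big cone of a klt Calabi--Yau pair is equivalent to an inequality of Hermite type. For Calabi--Yau varieties with stable tangent sheaf we prove this inequality, with a constant depending only on the dimension, for every big divisor whose Seshadri constant is small compared with its volume. The remaining case is left open.
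\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A Calabi--Yau variety can have infinitely many contractions. Uehara \cite{U} studied threefolds with infinitely many divisorial contractions, and proved that those whose exceptional divisor is orthogonal to $c_2$ are finite up to automorphisms. The cone conjecture of Morrison, Kawamata and Totaro \cite{M,Ka,T} predicts finiteness of this kind in general. For K3 surfaces and hyperk\"ahler manifolds the required automorphisms come from a Torelli theorem \cite{St,Ma}. No such theorem is available for a general Calabi--Yau variety. Our aim is to replace it by a numerical condition, and to verify that condition as far as we can.

Let $(X,\Delta)$ be a $\Q$-factorial klt Calabi--Yau pair of dimension $n\ge2$. Let $\Gamma$ be its group of pseudo-automorphisms and $\Lambda\subset N^1(X)$ the lattice of Weil divisor classes. Let $\B$ be the big cone, and $\B^+$ the convex hull of the rational points of its closure. We consider the following form of the conjecture.

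\begin{con}\label{conj}
The action of $\Gamma$ on $\B^+$ has a rational polyhedral fundamental domain.
\end{con}

It follows from the effective cone conjecture of \cite{GLSW}, and coincides with it when $\B^+$ is the effective cone. Granting the existence of good minimal models, the effective and movable cone conjectures are equivalent \cite{GLSW}. Under the same assumption F.~Xu \cite{Xu} has proved the cone conjecture for rationally connected pairs. The report \cite{JS} mentions a proposed proof by Li in dimension three, which we have not seen.

Call a big class $D\in\Lambda$ \emph{indecomposable} if there is no nonzero $\beta\in\Lambda$ for which both $D+\beta$ and $D-\beta$ are big. Section \ref{s1} contains a finiteness statement for divisors of bounded volume. In Section \ref{s2} we use it to remove the group from the conjecture.

\begin{thm}[= Theorem \ref{criterion}]\label{A}
Conjecture \ref{conj} holds for $(X,\Delta)$ if and only if the indecomposable classes have bounded volume. Equivalently, there is $c>0$ such that for every big class $\alpha$ there is a nonzero pseudo-effective $\beta\in\Lambda$ with
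\begin{equation}\tag{H}
\alpha-c\,\vol(\alpha)^{1/n}\beta\quad\text{pseudo-effective.}
\end{equation}
\end{thm}

Condition (H) is an analogue of Hermite's bound for the minimum of a quadratic form in terms of its determinant. In Section \ref{s3} we prove it for one of two complementary kinds of divisors. Write $\e(\alpha)$ for the moving Seshadri constant at a very general point. It is always at most $\vol(\alpha)^{1/n}$.

\begin{thm}[= Theorem \ref{thin}]\label{Bthm}
There is an explicit $\theta>0$, depending only on $n$, with the following property. Assume that $\Delta=0$, that $X$ has canonical singularities and that $T_X$ is stable. Then \textup{(H)} holds with $c=\theta$ for every big $\Q$-divisor $\alpha$ with $\e(\alpha)<\theta\vol(\alpha)^{1/n}$.
\end{thm}

This applies to every projective manifold with holonomy $SU(n)$. It has an unconditional consequence, in which the volume bound of Birkar's boundedness theorem \cite{Bi} is replaced by the degree of a single family of curves.

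\begin{cor}[= Corollary \ref{curves}]
Let $X$ be as in Theorem \ref{Bthm} and fix $e>0$. Consider the covering families of curves on $X$ on which some big Weil divisor has degree at most $e$. Their numerical classes lie in finitely many $\Gamma$-orbits. The varieties $X$ of dimension $n$ carrying such a family are birationally bounded.
\end{cor}

Finally, in Section \ref{s4} we combine Theorem \ref{A} with Minkowski's convex body theorem. This gives a short proof of the movable cone conjecture, in the form with rational hulls, for all $\Q$-factorial terminal primitive symplectic varieties. That statement is due to Markman \cite{Ma} in the smooth case, and to Lehn, Mongardi and Pacienza \cite{LMP} in the singular case under a lower bound on $b_2$. The new points there are the removal of that bound and a proof that uses no Torelli theorem.

These results fall short of Conjecture \ref{conj}, even for Calabi--Yau threefolds. We have not been able to treat divisors whose Seshadri constant is comparable to $\vol^{1/n}$. By Corollary \ref{reduction} they are the only remaining obstruction when $X$ is as in Theorem \ref{Bthm}.

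Several ideas are borrowed. Looijenga's theory \cite{Lo} has been applied to the cone conjecture many times, for instance in \cite{T,GLSW}. The passage from boundedness to finiteness of orbits follows \cite{Se,Xu}. That small Seshadri constants produce fibrations goes back to \cite{EKL,Na,HK}. Estimates from symmetric differentials on Calabi--Yau varieties are used by K.~Xu \cite{KX} to bound Picard numbers.

\paragraph{Notation and Convention}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We work over $\C$. A \emph{Calabi--Yau pair} is a projective $\Q$-factorial klt pair $(X,\Delta)$ with rational coefficients and $K_X+\Delta\equiv0$. A pseudo-automorphism is a birational self-map which is an isomorphism in codimension one and preserves $\Delta$. The group $\Gamma$ preserves $\Lambda$, $\B$ and $\vol$. It acts on $N_1(X)$ by duality.
\item We write $\alpha\ge\beta$ if the class $\alpha-\beta$ is pseudo-effective.
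\item We call $X$ \emph{stable} if $(X,0)$ is a Calabi--Yau pair, $X$ has canonical singularities, and $T_X$ is slope stable for some ample divisor.
\item A point is \emph{very general} if it is generic over a countable algebraically closed field of definition of the data.
\end{enumerate}

\section{Big divisors of bounded volume}\label{s1}

Let $(X,\Delta)$ be a Calabi--Yau pair of dimension $n\ge2$. We use the following results.

\paragraph{Fact}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \cite{BCHM} Every big $\Q$-divisor $D$ has a good minimal model. Hence there is a resolution $\pi\colon Y\to X$ with $\pi^*D=L+N$, where $L$ is semiample and big, $N$ is effective, and $H^0(m\pi^*D)=H^0(mL)$ for sufficiently divisible $m$. We have $\vol(D)=L^n$. The divisorial Zariski decomposition of $D$ has positive part $\pi_*L$ and negative part $N_\sigma(D)=\pi_*N$.

\item \cite[Corollaries 1.4 and 1.6]{Bi} There is $m$, depending only on $n$, such that $|mM|$ is birational for every nef and big Weil divisor $M$ on a Calabi--Yau pair $(X',\Delta')$ of dimension $n$. If the coefficients of $\Delta'$ lie in a fixed finite set and $\vol(M)$ is bounded, then the pairs $(X',\Supp\Delta')$ are bounded. If moreover $M$ is effective, the pairs $(X',\Supp(\Delta'+M))$ are bounded.

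\item (\cite{Se}, in the form stated in \cite[Theorem 2.8]{Xu}.) Let $(\mathcal X,\mathcal D)\to S$ be a projective family of pairs over a variety $S$. There is a morphism of finite type $T\to S$ whose image contains every point with fibre isomorphic in codimension one to $(X,\Delta)$. Over each connected component of $T$ the family becomes a product, with fibre isomorphic in codimension one to $(X,\Delta)$.
\end{enumerate}

\begin{prop}\label{finite}
For every $v>0$, the big classes $D\in\Lambda$ with $\vol(D)\le v$ and $\lfloor N_\sigma(D)\rfloor=0$ form finitely many $\Gamma$-orbits.
\end{prop}

\begin{proof}
Apply Fact (ii) on a minimal model of $D$. It shows that $|mD|$ is birational. Let $M$ be a general member of its mobile part. This is a big prime divisor with $\vol(M)\le m^nv$. Since $M$ is mobile, a minimal model $(X_M,\Delta_M)$ of $M$ is isomorphic to $(X,\Delta)$ in codimension one.

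By Fact (ii) the triples $(X_M,\Delta_M,M)$ are bounded. After stratification and finite \'etale base change, they occur in finitely many families in which the boundary and the divisor are separately defined. By Fact (iii) we may assume that each family of pairs is a product $T_i\times(X_i,\Delta_i)$. On $X_i$ the divisors $M$ then move in a bounded family, so they have finitely many classes.

Fix isomorphisms in codimension one from each $(X_i,\Delta_i)$ to $(X,\Delta)$. The composite $X\dashrightarrow X_M\cong X_i\dashrightarrow X$ belongs to $\Gamma$. So we may assume that the class of $M$ lies in a fixed finite set. There is then a fixed ample $\Q$-divisor $H$ with $D\ge H$. It remains to show that only finitely many such $D$ exist.

Take $\pi$, $L$ and $N$ as in Fact (i), and put $P=\pi_*L$. Since $\pi^*H$ is nef, $N=N_\sigma(\pi^*D)$ is contained in $N_\sigma(\pi^*(D-H))$. Therefore $L\ge\pi^*H$. Both classes are nef, so
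\[
P\cdot H^{n-1}=L\cdot(\pi^*H)^{n-1}\le L^n\le v .
\]
Also $P\ge H$. Thus $P$ lies in a fixed compact subset of $\B$. Choose finitely many effective $\Q$-divisors $G_j$ such that every class in this compact set is the sum of some $G_j$ and an ample class. Write $P\equiv G_j+A$ with $A$ ample.

Let $E$ be a component of $N_\sigma(D)$. For small $\delta>0$ the class $A+\delta E$ is ample, and
\[
D\equiv(A+\delta E)+G_j+\bigl(N_\sigma(D)-\delta E\bigr).
\]
If $E$ were not a component of $G_j$, the asymptotic multiplicity of $D$ along $E$ would be smaller than the coefficient of $E$ in $N_\sigma(D)$, which is impossible. So $N_\sigma(D)$ is supported on a fixed divisor. Its coefficients are less than $1$, and hence $D=P+N_\sigma(D)$ lies in a bounded subset of $\Lambda$.
\end{proof}

\section{The Hermite inequality and the big cone}\label{s2}

We recall Looijenga's criterion.

\begin{thm}[{\cite[Proposition-Definition 4.1, Application 4.14]{Lo}}]\label{loo}
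Let $C$ be an open convex cone whose closure contains no line. Let a linear group $G$ preserve $C$ and a lattice $\Lambda$, and let $C^+$ be the convex hull of the rational points of $\overline C$. The following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $G$ has a rational polyhedral fundamental domain on $C^+$.
\item $G$ has finitely many orbits on the extreme points of the convex hull of $C\cap\Lambda$.
\item Statement \textup{(a)} holds for the open dual cone.
\end{enumerate}
\end{thm}

\begin{thm}\label{criterion}
For a Calabi--Yau pair $(X,\Delta)$ the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Conjecture \ref{conj} holds.
\item There is $c>0$ such that every $\alpha\in\B$ satisfies $\alpha\ge c\vol(\alpha)^{1/n}\beta$ for some nonzero pseudo-effective $\beta\in\Lambda$.
\item The indecomposable classes have bounded volume.
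\item The indecomposable classes form finitely many $\Gamma$-orbits.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $D_1,\dots,D_r\in\Lambda$ be nonzero generators of a fundamental domain. They are pseudo-effective and their sum is big. After applying an element of $\Gamma$ we can write $\alpha=\sum a_iD_i$ with $a_i\ge0$. If $a_j$ is the largest coefficient, then $\alpha\ge a_jD_j$ and $\vol(\alpha)\le a_j^n\vol(\sum D_i)$.

(ii)$\Rightarrow$(iii). Suppose that $D$ is big and $D\ge t\beta\ge0$ with $t>1$. Then $D\pm\beta\ge(1-1/t)D$, so both classes are big. An indecomposable class therefore has volume at most $c^{-n}$.

(iii)$\Rightarrow$(iv). If a prime divisor $E$ has coefficient at least $1$ in $N_\sigma(D)$, then $D\pm E$ are big. So $\lfloor N_\sigma(D)\rfloor=0$ for indecomposable $D$, and Proposition \ref{finite} applies.

(iv)$\Rightarrow$(i). An extreme point of the convex hull of $\B\cap\Lambda$ belongs to $\B\cap\Lambda$ and is not the midpoint of two other points of this set. It is thus indecomposable. Now apply Theorem \ref{loo}.
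\end{proof}

\section{The structure of big divisors with small Seshadri constant}\label{s3}

The main results of this section are Theorem \ref{thin} and its two corollaries.

Let $L$ be a nef and big $\Q$-divisor on a smooth projective $n$-fold $Y$. For $x\in Y$ and $t\ge0$, let $B_x(t)$ be the intersection of the supports of all effective $\Q$-divisors $D\sim_\Q L$ with $\mult_xD>t$. It is $Y$ if there are none. Following Ambro and Ito \cite{AI}, put
\[
\e_i=\e_i(L)=\inf\{t\ge0\mid\codim_xB_x(t)<i\}
\]
for very general $x$. Then $\e_1\ge\dots\ge\e_n>0$. The number $\e_n$ is the Seshadri constant at $x$. The number $\e_1$ is the supremum of $\mult_xD$, and a count of jets gives $L^n\le\e_1^n$. The main theorem of \cite{AI} states that
\begin{equation}\label{product}
\e_1\cdots\e_n\le L^n\le n!\,\e_1\cdots\e_n .
\end{equation}
These numbers do not change when $Y$ is blown up. For a big $\Q$-divisor $\alpha$ on a Calabi--Yau pair we put $\e(\alpha)=\e_n(L)$, with $L$ as in Fact (i).

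We also need the differentiation lemma of \cite[Proposition 2.3]{EKL}, in the form used in \cite{Na,AI}. If $x$ is very general and $Z$ is a component of $B_x(u)$ through $x$, then every effective $D\sim_\Q L$ satisfies
\begin{equation}\label{diff}
\mult_ZD\ge\mult_xD-u .
\end{equation}

\begin{lem}\label{fibration}
Assume that $\e_{k+1}<\e_k/4$ for some $1\le k<n$. After blowing up $Y$, there is a morphism $f\colon Y\to W$ with connected fibres onto a $k$-dimensional variety, whose very general fibre $F$ satisfies
\[
L^{n-k}\cdot F\le(2/\e_k)^kL^n,\qquad
\e_1(L|_F)\le n!\,(2\e_1/\e_k)^k\,\e_{k+1}.
\]
\end{lem}

\begin{proof}
Put $g=n-k$ and choose $u$ with $\e_{k+1}<u<\e_k/4$. For very general $x$ and $u\le t<\e_k$, the set $B_x(t)$ has dimension $g$ at $x$. Let $Z$ be a $g$-dimensional component of $B_x(u)$ through $x$. It is a component of each of these sets $B_x(t)$.

If $\mult_xD>2u$, then $\mult_yD>u$ for all $y\in Z$ by \eqref{diff}. Hence $B_y(u)\subset B_x(2u)$ for $y\in Z$. Take $y$ very general in $Z$. It is very general in $Y$, because $x\in Z$. So $B_y(u)$ has dimension $g$ at $y$, while $B_x(2u)$ coincides with $Z$ near $y$. It follows that $Z$ is the only component of $B_y(u)$ through $y$.

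Thus a very general point $y$ lies on a unique component $Z_y$ of $B_y(u)$, and $Z_y$ is constant as $y$ moves generically in $Z_x$. The assignment $y\mapsto Z_y$ is a rational map to the Chow variety whose very general fibres are the $Z_y$. We resolve it to obtain $f$, and identify $Z_x$ with the fibre $F$ through $x$.

The fibre $F$ is a component of $B_x(3\e_k/4)$. By \eqref{diff}, the divisors defining this set have multiplicity at least $\e_k/2$ along $F$. Finitely many of them suffice to cut out the set, so after taking a multiple we may place them in one linear system. Intersect $k$ general members successively, discarding at each step the components which do not contain $F$. Each intersection is proper, since $F$ is a component of the base locus. Discarding does not increase the $L$-degree, since $L$ is nef. We obtain $(\e_k/2)^kL^g\cdot F\le L^n$, which is the first inequality.

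For $t<\e_{k+j}$ the set $B_x(t)$ has dimension at most $g-j$ at $x$. Restricting divisors to $F$ therefore gives $\e_j(L|_F)\ge\e_{k+j}$ for $1\le j\le g$. Applying \eqref{product} on $F$ and on $Y$, we find
\[
\e_1(L|_F)\,\e_{k+2}\cdots\e_n\le L^g\cdot F\le(2/\e_k)^k\,n!\,\e_1\cdots\e_n .
\]
This gives the second inequality.
\end{proof}

Define
\[
\theta_1=1,\qquad\theta_{k+1}=\frac{(\theta_k/2)^{2n}}{8n\,(n!)^2},\qquad\theta=\theta_n .
\]

\begin{thm}\label{thin}
Let $X$ be stable of dimension $n$, and let $\alpha$ be a big $\Q$-divisor with $\e(\alpha)<\theta\vol(\alpha)^{1/n}$. Then there is a nonzero pseudo-effective $\beta\in\Lambda$ with $\alpha\ge\theta\vol(\alpha)^{1/n}\beta$.
\end{thm}

\begin{proof}
\emph{Step 1: the class $\beta$.} Take $\pi\colon Y\to X$ and $L$ for $\alpha$ as in Fact (i). Since $\vol(\alpha)^{1/n}\le\e_1$, we have $\e_n<\theta_n\e_1$. Let $k$ be the smallest index with $\e_{k+1}<\theta_{k+1}\e_1$. Then $\e_k\ge\theta_k\e_1$, and Lemma \ref{fibration} gives $f\colon Y\to W$ with very general fibre $F$. Put
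\[
\lambda=(\theta_k/2)^n,\qquad w=\e_1(L|_F).
\]
The two inequalities of the lemma imply
\begin{equation}\label{sizes}
\lambda\,\e_1^k\,(L^{n-k}\cdot F)\le L^n,\qquad w\le\frac{\lambda\e_1}{8n\cdot n!}.
\end{equation}

Let $\mathcal N\subset\Omega_Y$ be the saturation of the image of $f^*\Omega_W$. It has rank $k$. Put $\mathcal R=\Omega_Y/\mathcal N$ and
\[
\beta=-\pi_*c_1(\mathcal N)\in\Lambda .
\]
As $0<k<n$, the stability of $T_X$ shows that $\beta\ne0$.

Let $\gamma\in N_1(X)$ be nonnegative on $\B$, and put $\kappa=\beta\cdot\gamma$. By duality it is enough to prove that
\begin{equation}\label{goal}
\kappa\ge0\quad\text{and}\quad\alpha\cdot\gamma\ge\theta\e_1\kappa .
\end{equation}

\emph{Step 2: slopes.} We regard $\gamma$ as a movable curve class on $Y$ by the rule $E\mapsto\pi_*E\cdot\gamma$. Then $K_Y\cdot\gamma=0$ and $L\cdot\gamma\le\alpha\cdot\gamma$. All slopes are taken with respect to this class. Harder--Narasimhan filtrations exist for such slopes, and $\mu_{\max}$ is additive on reflexive tensor products \cite{GKP}.

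Since $X$ is canonical, $K_Y$ is pseudo-effective. So every torsion-free quotient of $\Omega_Y$ has pseudo-effective determinant \cite{CP}. Hence every subsheaf of $\Omega_Y$ has degree at most $0$. In particular $\kappa=-\deg\mathcal N\ge0$. Taking preimages in $\Omega_Y$, we also see that every subsheaf of $\mathcal R$ has degree at most $\kappa$.

Let $\mathcal Q=\mathcal N/\mathcal N'$ be the last quotient in the Harder--Narasimhan filtration of $\mathcal N$. Here $\mathcal N'$ may be zero. We have
\begin{equation}\label{slopes}
\mu_{\max}(\mathcal N')\le0,\qquad
\mu_{\max}(\mathcal Q)\le-\kappa/n,\qquad
\mu_{\max}(\mathcal R)\le\kappa .
\end{equation}

\emph{Step 3: a filtration of the space of sections.} Let $U\subset Y$ be an open set, with complement of codimension at least two, on which $\mathcal N'\subset\mathcal N\subset\Omega_Y$ are subbundles. On $U$ the foliation defined by $f$ is regular. Let $m$ be large and divisible, and put $V=H^0(Y,mL)$.

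Let $\mathcal P$ be the sheaf on $U$ of infinite jets of sections of $mL$. It is a module over the formal completion of $U\times U$ along the diagonal. Let $I$ be the ideal of the diagonal, and $J\subset I$ the ideal of pairs of points on the same formal leaf. Filter $\mathcal P$ by the powers of $J$, and each graded piece by the powers of $I$. The resulting pieces are
\[
\Sym^j\mathcal N\otimes\Sym^i\mathcal R\otimes\mathcal O(mL).
\]
Refining by means of $\mathcal N'\subset\mathcal N$, we get pieces
\[
\mathcal E_{j,i,q}=\Sym^{j-q}\mathcal N'\otimes\Sym^q\mathcal Q\otimes\Sym^i\mathcal R\otimes\mathcal O(mL).
\]

Taylor expansion embeds the trivial bundle $V\otimes\mathcal O_U$ in $\mathcal P$. The induced filtration has graded pieces $\mathcal G_{j,i,q}\subset\mathcal E_{j,i,q}$. They are torsion-free, so only finitely many are nonzero. Their ranks $r_{j,i,q}$ add up to $\dim V$, and their first Chern classes add up to zero. By \eqref{slopes},
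\begin{equation}\label{wronskian}
0\le\sum_{j,i,q}r_{j,i,q}\Bigl(m\,L\cdot\gamma+i\kappa-\frac{q\kappa}{n}\Bigr).
\end{equation}

\emph{Step 4: the sizes of $i$ and $q$.} We compute the ranks at a very general point $x$, lying on the fibre $F$. Let $0\ne s\in V$ vanish to order $j$ along $F$. Then $j\le\mult_xs\le m\e_1$. The conormal bundle of $F$ is trivial, so the initial form of $s$ along $F$ is a nonzero element of
\[
\Sym^j\mathcal N_x\otimes H^0(F,mL|_F),
\]
where $\mathcal N_x$ is the fibre of $\mathcal N$ at $x$. The index $i$ is the order of this element at $x$. Therefore $i\le mw$ whenever $r_{j,i,q}\ne0$.

Moreover, the fibre of $\mathcal G_{j,i,q}$ at $x$ embeds in
\[
\Sym^{j-q}\mathcal N'_x\otimes\Sym^q\mathcal Q_x\otimes\operatorname{gr}^iH^0(F,mL|_F),
\]
where $\operatorname{gr}$ refers to the order of vanishing at $x$. Put $\delta=\lambda\e_1/(2\cdot n!)$. Since $\rk\mathcal Q\ge1$, counting monomials in $k$ variables gives
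\[
\sum_{q\le\delta m}r_{j,i,q}\le(\delta m+1)(\e_1m+1)^{k-1}\,h^0(F,mL|_F).
\]
Divide by $\dim V$ and let $m\to\infty$. By asymptotic Riemann--Roch and \eqref{sizes}, the upper limit is at most
\[
\frac{n!\,\delta\,\e_1^{k-1}\,(L^{n-k}\cdot F)}{L^n}\le\frac12 .
\]
So the average of $q/m$, with weights $r_{j,i,q}$, has lower limit at least $\delta/2$. Now \eqref{wronskian} and \eqref{sizes} yield
\[
L\cdot\gamma\ge\Bigl(\frac{\delta}{2n}-w\Bigr)\kappa
\ge\frac{\lambda\e_1}{8n\cdot n!}\,\kappa\ge\theta\e_1\kappa .
\]
This proves \eqref{goal}.
\end{proof}

\begin{cor}\label{reduction}
Let $X$ be stable of dimension $n$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every indecomposable $D$ satisfies $\vol(D)\le\theta^{-n}\max\{1,\e(D)\}^n$.
\item Conjecture \ref{conj} holds for $X$ if and only if the indecomposable classes have bounded Seshadri constant.
\item Suppose that the classes $\alpha/\vol(\alpha)^{1/n}$, for the big $\Q$-divisors $\alpha$ with $\e(\alpha)\ge\theta\vol(\alpha)^{1/n}$, all lie in the $\Gamma$-translates of one compact subset of $\B$. Then Conjecture \ref{conj} holds for $X$.
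\end{enumerate}
\end{cor}

\begin{proof}
If (i) failed, Theorem \ref{thin} would give $D\ge t\beta\ge0$ with $t>1$ and $\beta\ne0$, and then $D\pm\beta$ would be big. Part (ii) follows from (i), the bound $\e(D)^n\le\vol(D)$ and Theorem \ref{criterion}.

For (iii), fix an ample $H\in\Lambda$. There is $c>0$ such that every class in the compact set is $\ge cH$. So (H) holds for the divisors in (iii), with $\beta$ a translate of $H$. It holds for the other big $\Q$-divisors by Theorem \ref{thin}. Hence the indecomposable classes have bounded volume.
\end{proof}

\begin{cor}\label{curves}
Fix $n$ and $e>0$. For a stable $X$ of dimension $n$, let $\mathcal C_e(X)\subset N_1(X)$ be the set of classes $\gamma$ of covering families of irreducible curves such that $D\cdot\gamma\le e$ for some big $D\in\Lambda$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The set $\mathcal C_e(X)$ lies in finitely many $\Gamma$-orbits.
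\item The varieties $X$ with $\mathcal C_e(X)\ne\emptyset$ are birationally bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\gamma$ and $D$ be as in the statement. Choose $\xi$ in the interior of the dual cone of $\B$ such that $D\cdot\xi\le1$ and $\gamma+\xi$ is injective on $\Lambda$. The functional $\gamma+\xi$ is proper on $\overline\B$. So it attains its minimum on $\B\cap\Lambda$ at a unique point $D'$. This point is indecomposable, and $D'\cdot\gamma\le e+1$.

Write $\pi^*D'=L+N$ as in Fact (i). Let $C$ be the strict transform of a member of the family through a very general point. Then $\e(D')\le L\cdot C\le D'\cdot\gamma$. By Corollary \ref{reduction},
\[
\vol(D')\le\theta^{-n}(e+1)^n .
\]
Fact (ii), applied on a minimal model of $D'$, proves (ii).

For (i), Proposition \ref{finite} lets us assume that $D'$ lies in a finite set. The classes which are nonnegative on $\B$ and have degree at most $e+1$ on $D'$ form a compact set. Since $X$ is $\Q$-factorial, the classes of all curves lie in a fixed rational multiple of the dual lattice of $\Lambda$, and this lattice is $\Gamma$-invariant. So only finitely many classes occur.
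\end{proof}

By Corollary \ref{reduction}(ii), the following question is equivalent to Conjecture \ref{conj} for stable varieties.

\begin{prob}
Let $X$ be stable. Is every big Weil divisor with sufficiently large Seshadri constant the midpoint of two distinct big classes of $\Lambda$?
\end{prob}

An affirmative answer with a bound depending only on $n$ would also make all stable Calabi--Yau varieties of dimension $n$ birationally bounded, by Corollary \ref{reduction}(i) and Fact (ii).

\section{Calabi--Yau pairs with quadratic volume}\label{s4}

In this section we verify the criterion of Section \ref{s2} when the volume is controlled by a quadratic form.

\begin{prop}\label{quadratic}
Let $(X,\Delta)$ be a Calabi--Yau pair of Picard number $\rho$. Let $q$ be a real quadratic form of signature $(1,\rho-1)$ on $N^1(X)$, and let $C$ be a component of $\{q>0\}$. Assume that $C\subset\B$. Assume also that there is $c>0$ such that every big $D\in\Lambda$ satisfies
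\[
D\ge P\quad\text{and}\quad\vol(D)\le c\,q(P)^{n/2}
\]
for some $P\in C$. Then Conjecture \ref{conj} holds for $(X,\Delta)$.
\end{prop}

\begin{proof}
The set $K_P=\{\beta\in N^1(X)\mid P\pm\beta\in C\}$ is bounded, open, convex and symmetric. The identity component of the orthogonal group of $q$ preserves Lebesgue measure and is transitive on each level set of $q$ in $C$. Hence $K_P$ has measure $c'q(P)^{\rho/2}$, with $c'>0$ independent of $P$.

If $\vol(D)$ is large, so is this measure. By Minkowski's theorem $K_P$ then contains a nonzero $\beta\in\Lambda$, and the classes $D\pm\beta\ge P\pm\beta$ are big. Thus the indecomposable classes have bounded volume, and Theorem \ref{criterion} applies.
\end{proof}

Let $X$ be a projective $\Q$-factorial terminal primitive symplectic variety, with Beauville--Bogomolov--Fujiki form $q$ and positive cone $C\subset N^1(X)$. We use the following standard properties (see \cite{BL,LMP}).
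\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The form $q$ has signature $(1,\rho-1)$ on $N^1(X)$, and $\alpha^n=c\,q(\alpha)^{n/2}$ for a constant $c>0$. Both $q$ and $c$ are preserved by small $\Q$-factorial modifications.
\item We have $C\subset\B$, and the closed movable cone is the $q$-dual of $\overline\B$.
\end{enumerate}

\begin{cor}
For every such $X$, the group of birational automorphisms has a rational polyhedral fundamental domain on $\B^+$, and one on the convex hull of the rational points of the closed movable cone.
\end{cor}

\begin{proof}
Since $X$ is terminal and minimal, every birational automorphism belongs to $\Gamma$. Let $D\in\Lambda$ be big and put $P=D-N_\sigma(D)$. The class $P$ becomes nef on a small $\Q$-factorial modification of $X$. By (a), $P\in C$ and $\vol(D)=\vol(P)=c\,q(P)^{n/2}$. Proposition \ref{quadratic} gives the first statement. The second follows from (b) and Theorem \ref{loo}(c).
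\end{proof}

\end{document}
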